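\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the threshold for loose Hamiltonicity\\
in random regular uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Altman, Greenhill, Isaev and Ramadurai determined, for each fixed $s$, the
fixed degrees $r$ for which a random $r$-regular $s$-uniform hypergraph
contains a loose Hamilton cycle with probability tending to~1. Their second
moment argument maximises a function of four variables, partly by means of
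computer plots.

We give a short proof of their theorem which can be checked by hand. The short
cycle counts and the second moment are both expressed through one
integer-valued random variable, and the maximisation becomes an elementary
comparison of two functions of one variable. The limiting distribution of the
number of loose Hamilton cycles follows as well.
\end{abstract}

\section{Introduction}\label{s:intro}

An $s$-\emph{uniform hypergraph} on $[n]=\{1,\ldots,n\}$ is a multiset of
\emph{edges}, each of which is a multiset of $s$ vertices. It is
\emph{simple} when neither kind of multiset has a repeated element, and
$r$-\emph{regular} when each vertex occurs $r$ times in total. We write
$\cG(n,r,s)$ for a simple $r$-regular $s$-uniform hypergraph on $[n]$ chosen
uniformly at random.

A \emph{loose Hamilton cycle} is obtained by arranging all $n$ vertices around
a circle and covering them by $n/(s-1)$ edges of $s$ consecutive vertices, so
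that each edge begins at the vertex where the previous one ends. Throughout,
$r$ and $s$ are fixed and $n\to\infty$ through the integers with $s\mid rn$
and $(s-1)\mid n$. An event whose probability tends to~1 is said to hold
\emph{asymptotically almost surely} (a.a.s.).

For graphs, Robinson and Wormald~\cite{RW92,RW94} proved that $\cG(n,r,2)$ is
a.a.s.\ Hamiltonian for every $r\geq 3$. Their technique, small subgraph
conditioning, was taken further by Frieze et al.~\cite{FJMRW} and by
Janson~\cite{Janson}. For hypergraphs, Dudek et al.~\cite{DFRS} conjectured
that a large enough constant degree gives a loose Hamilton cycle a.a.s.
The exact answer for constant degrees is the following theorem of Altman,
Greenhill, Isaev and Ramadurai~\cite[Theorem~1.1]{AGIR}. The purpose of this
paper is to give it a simpler proof.

\begin{thm}\label{main}
For each integer $s\geq 2$, the equation
\[
 (\rho-1)(s-1)\left(\frac{\rho s-\rho-s}{\rho s-\rho}\right)^{(s-1)(\rho s-\rho-s)/s}=1
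\]
has exactly one solution $\rho=\rho(s)$ in $(2,\infty)$. Let $r\geq 2$ be a
fixed integer. If $r>\rho(s)$ then a.a.s.\ $\cG(n,r,s)$ has a loose Hamilton
cycle, and if $r\leq\rho(s)$ then a.a.s.\ it has none. Moreover,
$2<\rho(2)<3$ and $\rho(3)=3$, and for $s\geq 4$ we have
$\rho^-(s)<\rho(s)<\rho^+(s)$, where
\[
 \rho^+(s)=\frac{e^{s-1}}{s-1}-\frac{s-2}{2},\qquad
 \rho^-(s)=\rho^+(s)-\frac{(s^2-s+1)^2}{(s-1)e^{s-1}}.
\]
\end{thm}

The difficulty lies in the second moment. In~\cite{AGIR} it is a sum over four
parameters, and the global maximum of the corresponding exponent is found in a
long appendix. That argument uses a plot for large $r$, further plots for the
172 remaining pairs $(r,s)$, and computer algebra for a Hessian determinant.

We sum over one parameter only: the number $a$ of edges of the second cycle
which are not in the first. The term indexed by $a$ turns out to be an
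explicit factor times the probability that a sum of $a$ independent random
vectors takes a given value. The local limit theorem evaluates the main terms,
and Chernoff's bound disposes of the others. The inequality needed for this is
proved in about a page, and the only numerical input is a few logarithms when
$s=4$.

No result of~\cite{AGIR} is assumed. For $s\geq 3$ we rely on Janson's
statement of small subgraph conditioning and on the classical local limit
theorem. As in~\cite{AGIR}, the case $s=2$ is quoted from the literature on
graphs.

\subsection{Related results and sources}\label{s:related}

The overall plan, a first moment bound below the threshold and small subgraph
conditioning above it, is that of~\cite{AGIR}. It was applied earlier to
perfect matchings in $\cG(n,r,s)$ by Cooper et al.~\cite{CFMR}, and later to
spanning trees by Greenhill, Isaev and Liang~\cite{GIL}. From~\cite{AGIR} we
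also take the description of the overlap of two cycles by its paths and their
attachment points, and the use of a generating function for short cycles. The
cubic which appears in our Section~\ref{s:prep} is theirs. Stitching the common
paths together to form a second Hamilton cycle goes back
to~\cite{RW92,FJMRW}. What we add is the probabilistic formula of
Lemma~\ref{terms} and the inequality of Lemma~\ref{key}.

Sums of independent path lengths were used by Kahn, Lubetzky and
Wormald~\cite{KLW} in the second moment for cycle factors of random cubic
graphs. Panagiotou and Pasch~\cite{PP} recast a second moment maximisation as
an entropy inequality, and Frieze and P\'erez-Gim\'enez~\cite{FP26} use such an
inequality to prove a contiguity result for $\cG(n,r,s)$. Like~\cite{FP26}, we
count short cycles in the incidence graph.

Theorem~\ref{main} is an ingredient in the sharp threshold for loose Hamilton
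cycles in the binomial random hypergraph~\cite{FP25,FP26}. For the
corresponding hitting time, see Le\'on and Liu~\cite{LL}.

\section{Main ideas}\label{s:ideas}

Assume that $s\geq 3$ and $r\geq 2$. The following abbreviations are used
throughout:
\begin{gather*}
 k=s-1,\qquad d=r-1,\qquad A=kd,\qquad m=A-1=rs-r-s,\\
 t=\frac nk,\qquad b=\frac{k-1}{m},\qquad c=\frac sm.
\end{gather*}
Note that $rn=(m+s)t$, that $m=(k-1)d+(d-1)$, and that $(k-1)c=sb$.

We work in the configuration model. Take $n$ \emph{cells} of $r$ \emph{points}
each, and let $\cF$ be a uniformly random partition of the $rn$ points into
\emph{parts} of size $s$. Regarding cells as vertices and parts as edges gives
an $r$-regular $s$-uniform hypergraph. Every simple hypergraph arises from
$(r!)^n$ partitions, so conditioning on simplicity gives $\cG(n,r,s)$.

If $s\mid N$ then the number of partitions of $N$ points into parts of size
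$s$ is
\begin{equation}\label{p}
 p(N)=\frac{N!}{(N/s)!\,(s!)^{N/s}}
 =\big(1+O(1/N)\big)\,\sqrt s\,(N/e)^{kN/s}\,(k!)^{-N/s}.
\end{equation}
A uniformly random one contains $a$ prescribed disjoint parts with probability
$p(N-sa)/p(N)$.

\subsection{The expected value}\label{s:first}

In the configuration model, a \emph{Hamilton cycle} means a set of $t$
disjoint $s$-sets of points which projects to a loose Hamilton cycle. Let $Y$
be the number of Hamilton cycles contained in $\cF$, and put
\begin{equation}\label{L}
 L=\ln A-\frac kc\,\ln(1+c).
\end{equation}
The equation in Theorem~\ref{main} says that $L=0$ at $r=\rho$.

\begin{lemma}\label{first}
We have $\E Y=\big(1+O(1/t)\big)\sqrt{\pi k/(2t)}\;e^{Lt}$.
\end{lemma}

\begin{proof}
There are $n!/\big(2t\,((k-1)!)^t\big)$ loose Hamilton cycles on $[n]$, and
points can be assigned to each in $r^nd^t$ ways. Hence
\[
 \E Y=\frac{n!\;r^nd^t}{2t\,((k-1)!)^t}\cdot\frac{p(mt)}{p(rn)}.
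\]
By (\ref{p}), the last ratio is $(1+O(1/t))\,(k!)^t\,(e/(rn))^n\,(1+c)^{-kt/c}$.
Now apply Stirling's formula to $n!$.
\end{proof}

The sign of $L$ is determined in Lemma~\ref{rho}, whose proof uses nothing
else from the paper. That lemma shows that $L>0$ exactly when $r>\rho(s)$, and
that integers $r>\rho(s)$ satisfy $r\geq s+1$, with $r\geq 6$ if $s=4$. In
particular $m\geq ks-1$, and so
\begin{equation}\label{range}
 A>k^2,\qquad kb<1,\qquad c\leq 3/5 \qquad\text{when $r>\rho(s)$.}
\end{equation}

\subsection{Small subgraph conditioning}\label{s:ssc}

We use the method in the following form.

\begin{thm}[Janson~{\cite[Theorem 1]{Janson}}]\label{ssc}
Let $\lambda_j>0$ and $\delta_j>-1$ be constants for $j\geq 1$, and let $\xi_j$
be independent Poisson variables with means $\lambda_j$. For each $n$, let
$X_1,X_2,\ldots$ and $Y$ be nonnegative integer-valued random variables on a
common space, with $\E Y>0$. Assume that, as $n\to\infty$,
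\begin{enumerate}
\item[\emph{(A1)}] the $X_j$ converge jointly in distribution to the $\xi_j$;
\item[\emph{(A2)}] for all fixed nonnegative integers $x_1,\ldots,x_\ell$,
\[
 \frac{\E(Y\mid X_1=x_1,\ldots,X_\ell=x_\ell)}{\E Y}\to
 \prod_{j=1}^\ell(1+\delta_j)^{x_j}e^{-\lambda_j\delta_j};
\]
\item[\emph{(A3)}] $\sum_j\lambda_j\delta_j^2<\infty$;
\item[\emph{(A4)}] $\E Y^2/(\E Y)^2\to\exp\big(\sum_j\lambda_j\delta_j^2\big)$.
\end{enumerate}
Then $Y/\E Y$ converges in distribution, jointly with the $X_j$, to
$\prod_{j\geq1}(1+\delta_j)^{\xi_j}e^{-\lambda_j\delta_j}$. This limit is
almost surely positive, so a.a.s.\ $Y>0$.
\end{thm}

The \emph{incidence graph} of a collection of parts is the bipartite
multigraph whose nodes are the $n$ cells and the parts, in which each point of
a part joins that part to its cell. We take $X_j$ to be the number of cycles
of length $2j$ in the incidence graph of $\cF$. Thus $X_1$ counts pairs of
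parallel edges, and $X_1=0$ exactly when no part meets a cell twice.

Fix a Hamilton cycle $H$, and write $\PP_H$ and $\E_H$ for probability and
expectation conditional on $H\subseteq\cF$. Any two Hamilton cycles differ by
a relabelling of cells and points. Therefore
\begin{equation}\label{planted}
 \frac{\E(Y\mathbf 1_{\mathcal E})}{\E Y}=\PP_H(\mathcal E)
 \qquad\text{and}\qquad
 \frac{\E Y^2}{\E Y}=\E_H Y,
\end{equation}
where $\mathcal E$ is any event which is invariant under relabelling.

\subsection{Structure of the paper}

Section~\ref{s:framework} contains the one count on which everything else
rests. It is applied to short cycles in Section~\ref{s:short}, giving
(A1)--(A3), and to a second Hamilton cycle in Section~\ref{s:second}, giving
(A4). Section~\ref{s:proof} locates $\rho(s)$ and assembles the proof. The
inequality needed in Section~\ref{s:second} is proved in
Appendix~\ref{s:max}. In Sections~\ref{s:framework}--\ref{s:second} and in the
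appendix we assume that $r>\rho(s)$, unless stated otherwise.

\section{Terminology and a common framework}\label{s:framework}

Call a cell \emph{internal} if it meets one part of $H$ and \emph{external} if
it meets two. Points not used by $H$ are \emph{free}, and parts made of free
points are \emph{new}. Each of the $(k-1)t$ internal cells has $d$ free
points, and each of the $t$ external cells has $d-1$. Under $\PP_H$, these
$mt$ free points are partitioned uniformly at random.

A \emph{link} is an ordered pair of distinct free points, together with a path
in the incidence graph of $H$ from the cell of the first point to the cell of
the second. Its \emph{length} is the number of parts on the path, so a link of
length~0 is an ordered pair of free points in one cell. A cycle which is not
contained in $H$, whether short or spanning, alternates between new parts and
links.

\begin{lemma}\label{links}
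Define $\gamma_0,\gamma_1,\ldots$ by
\begin{equation}\label{Gamma}
 \Gamma(x)=\sum_{i\geq0}\gamma_ix^i=\frac{(m-1+Ax)\big(d-1+(k-1)dx\big)}{1-x}.
\end{equation}
There are $\gamma_0t$ links of length $0$. For $1\leq i<t$, any $i$ consecutive
parts of $H$ carry exactly $\gamma_i$ links of length $i$. All the $\gamma_i$
are positive.
\end{lemma}

\begin{proof}
We take the counts as the definition of the $\gamma_i$ and verify
(\ref{Gamma}). For length~0,
\[
 \gamma_0=(k-1)d(d-1)+(d-1)(d-2)=(m-1)(d-1).
\]
The cells of a part contain $m$ free points outside a given external cell, and
$m-1$ free points outside a given internal cell. For $i\geq2$ we choose a
direction and one of $m$ free points at each end, so $\gamma_i=2m^2$. For
$i=1$ we choose two free points in different cells of the part, so
\[
 \gamma_1=2(d-1)m+(k-1)d(m-1)=2m^2-(k-1)dA.
\]
Hence $(1-x)\sum_i\gamma_ix^i$ is the quadratic with constant term
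$(m-1)(d-1)$, leading coefficient $(k-1)dA$ and value $2m^2$ at $x=1$. This is
the numerator in (\ref{Gamma}).
\end{proof}

Rescaling $\Gamma$ gives a probability generating function:
\begin{equation}\label{P}
 P(\eta)=\frac{\eta\,\Gamma(\eta/A)}{dm}
 =\eta\cdot\frac{m-1+\eta}{m}\cdot(1-b+b\eta)\cdot\frac{m}{A-\eta}.
\end{equation}
Let $Z$ be a random variable with $\E\,\eta^Z=P(\eta)$. Then $Z-1$ is a sum of
three independent variables: Bernoulli variables with means $1/m$ and $b$, and
a geometric variable with mean $1/m$. Consequently
\begin{equation}\label{Zmoments}
 \nu^*:=\E Z=1+c,\qquad \Var Z=c-b^2.
\end{equation}

\section{The effect of short cycles}\label{s:short}

Define $\lambda_j$ and $\lambda_j'$ by the formal power series
\begin{equation}\label{lambda}
 \sum_{j\geq1}\lambda_jx^j=-\tfrac12\ln(1-Ax),\qquad
 \sum_{j\geq1}\lambda_j'x^j=-\tfrac12\ln\big(1-P(Ax)\big).
\end{equation}
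Thus $\lambda_j=A^j/(2j)$. Also $\lambda_j'>0$, because every $\gamma_i$ is
positive.

\begin{lemma}\label{poisson}
The $X_j$ converge jointly to independent Poisson variables, with means
$\lambda_j$ under $\PP$ and with means $\lambda_j'$ under $\PP_H$. Under either
measure, the events $\{\cF\text{ is simple}\}$ and $\{X_1=0\}$ differ by an
event of probability $o(1)$. The statements about $\PP$ hold for all $r\geq2$.
\end{lemma}

\begin{proof}
We treat $\PP$ as the case $H=\emptyset$, in which all points are free and all
links have length~0. Let $N\in\{rn,mt\}$ be the number of free points. Given a
bounded number of disjoint sets of free points, of sizes $i_1,\ldots,i_a\geq1$,
the probability that each lies within a part is $O\big(\prod_h n^{1-i_h}\big)$.
If all the sets are pairs, then the probability that they lie within $a$
distinct parts is asymptotic to $(k/N)^a$.

Let $U$ be a fixed multigraph with $v(U)$ nodes, none isolated, and $e(U)$
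edges. We claim that the incidence graph of $\cF$ contains
$O(n^{v(U)-e(U)})$ copies of $U$ in expectation. Decide which nodes of $U$ are
to be new parts. The rest of $U$ must lie in the incidence graph of $H$, which
has bounded degrees and no short cycles, so it must be a forest. Each tree of
the forest can be placed in $O(n)$ ways, and the free points can then be
chosen in $O(1)$ ways. A new part of degree $i$ in $U$ contributes a factor
$O(n^{1-i})$. The exponents add up to $v(U)-e(U)$, as claimed.

Two parts which give the same edge of $s$ distinct vertices form a copy of
$K_{2,s}$, and $2s>s+2$. So a.a.s.\ there are no such parts, which proves the
statement about simplicity. Similarly, a union of distinct cycles which are
not pairwise node-disjoint has more edges than nodes. Hence, up to $O(1/n)$,
the joint factorial moments of the $X_j$ count tuples of node-disjoint cycles.

A cycle of bounded length passes through some number $a\geq1$ of new parts.
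After choosing one of them as a starting point and choosing a direction, in
$2a$ ways, we may describe it by a sequence of $a$ disjoint links. The cycle is
present when the last point of each link shares a part with the first point of
the next, cyclically, and these $a$ parts are distinct. If the links have total
length $j-a$ then the cycle is counted by $X_j$. Disjointness from a bounded
number of earlier links rules out only $O(1)$ choices for each link. So the
joint factorial moments factorise asymptotically, and by Lemma~\ref{links}
each cycle of length $2j$ contributes, under $\PP_H$, the factor
\[
 \sum_{a\geq1}\frac1{2a}\,[x^j]\Big(\frac{k}{mt}\,x\cdot t\,\Gamma(x)\Big)^a
 =\sum_{a\geq1}\frac1{2a}\,[x^j]\,P(Ax)^a=\lambda_j'.
\]
Under $\PP$ there are $rnd$ links and $N=rn$, so $P(Ax)$ is replaced by $Ax$
and the factor is $\lambda_j$. The method of moments completes the proof.
\end{proof}

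\subsection{Preparing for small subgraph conditioning}\label{s:prep}

Put $\delta_j=\lambda_j'/\lambda_j-1$, so that $\delta_j>-1$.
Lemma~\ref{poisson} gives (A1). It also gives (A2), since by (\ref{planted})
the left side of (A2) is the ratio of the probabilities of
$\{X_1=x_1,\ldots,X_\ell=x_\ell\}$ under $\PP_H$ and under $\PP$. For (A3),
define
\[
 \Delta=(1+b)(1-kb)+(k-1)c^2,
\]
which is positive by (\ref{range}).

\begin{lemma}\label{series}
We have
$\displaystyle\ \exp\Big(\sum_{j\geq1}\lambda_j\delta_j^2\Big)=\frac{1+c}{(1-b)\sqrt\Delta}$.
\end{lemma}

\begin{proof}
The cubic $(1-x)(1-P(Ax))$ vanishes at $x=1/A$. Comparing the coefficients of
$1$, $x$ and $x^3$ shows that it equals $(1-Ax)f(x)$, where
\[
 f(x)=1+(k-b)x+Abx^2=:(1-\zeta_1x)(1-\zeta_2x).
\]
By (\ref{lambda}), it follows that
\begin{equation}\label{delta}
 \delta_j=\frac{\zeta_1^j+\zeta_2^j-1}{A^j}.
\end{equation}
If the $\zeta_i$ are not real then $|\zeta_i|^2=Ab<A$. If they are real then
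both are negative, so $|\zeta_i|<k<\sqrt A$. In either case we may expand the
square in $\lambda_j\delta_j^2$ and sum the logarithmic series, obtaining
\[
 \exp\Big(\sum_{j\geq1}\lambda_j\delta_j^2\Big)
 =\frac{f(1/A)}{(1-\zeta_1\zeta_2/A)\sqrt{(1-1/A)(1-\zeta_1^2/A)(1-\zeta_2^2/A)}}.
\]
Here $f(1/A)=(1+c)m/A$, while $\zeta_1\zeta_2/A=b$ and $1-1/A=m/A$. Finally,
using $A=m+1$ and $(k-1)c=sb$,
\begin{align*}
 (1-\zeta_1^2/A)(1-\zeta_2^2/A)&=(1+b)^2-(k-b)^2/A\\
 &=\frac mA\big((1+b)^2-c(k-1-2b)\big)=\frac mA\,\Delta. \qedhere
\end{align*}
\end{proof}

\section{The second moment}\label{s:second}

For $1\leq a\leq t$, let $N_a$ be the number of Hamilton cycles consisting of
$t-a$ parts of $H$ and $a$ new parts. By (\ref{planted}),
\begin{equation}\label{sum}
 \frac{\E Y^2}{(\E Y)^2}=\frac1{\E Y}+\sum_{a=1}^tR_a,
 \qquad\text{where}\quad
 R_a=\frac{N_a}{\E Y}\cdot\frac{p(mt-sa)}{p(mt)}.
\end{equation}

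To evaluate $R_a$ we give $Z$ a companion $K$. Put $q=(d-1)/m=(1-b)/k$ and
$\theta=(k-1)q$, and define
\begin{equation}\label{ZK}
 \E\big(\eta^Zw^K\big)=(1-q+qw)^{k-1}\Big(\theta\eta+w\big(P(\eta)-\theta\eta\big)\Big).
\end{equation}
This is a probability generating function, since
$\PP(Z=1)=\gamma_0/(dm)\geq\theta$. It says that $K$ is the sum of a Bernoulli
variable $B$ with mean $1-\theta$, where $B=0$ forces $Z=1$, and a binomial
$\operatorname{Bin}(k-1,q)$ variable independent of $(Z,B)$. Therefore
\begin{equation}\label{Kmoments}
 \E K=1,\qquad \Var K=\theta(1+b),\qquad \Cov(Z,K)=\theta c.
\end{equation}
Let $S_a$ be the sum of $a$ independent copies of $(Z,K)$, and for $\nu\geq1$
let
\[
 J(\nu)=\frac kc\Big((\nu-c)\ln(\nu-c)-\nu\ln\frac{\nu}{1+c}\Big).
\]

\begin{lemma}\label{terms}
Uniformly for $1\leq a\leq t$,
\[
 R_a=\big(1+O(1/a)\big)\,\frac ta\,\sqrt{\frac{2\pi(k-1)t}{k}}\;
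 e^{aJ(t/a)}\;\PP\big(S_a=(t,a)\big).
\]
\end{lemma}

\begin{proof}
Deleting $a$ parts from $H$ leaves $ka$ \emph{pieces}: the $(k-1)a$ internal
cells of the deleted parts, and $a$ paths. A path may have length~0, in which
case it is a single external cell. Deleting the new parts from a Hamilton
cycle counted by $N_a$ has the same effect. So, to complete the remaining
parts of $H$ to such a cycle, we proceed in two steps.

First, select $a$ of the pieces, including all paths of positive length. In
each selected piece choose a link which uses all its parts. Each other piece
is a single cell, and there we choose one free point. Second, arrange the $a$
links in a cyclic order, and distribute the $(k-1)a$ single points equally
among the $a$ new parts which join consecutive links. The second step can be
done in $(a-1)!\,((k-1)a)!/((k-1)!)^a$ ways, and every Hamilton cycle is
produced twice, once in each direction.

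Orient $H$, and group the internal cells of each deleted part with the path
which follows that part. Let $x$ mark the length of the path and let $v$ mark
selected pieces. By Lemma~\ref{links}, the choices in the first step for one
group have generating function
\[
 \Psi(x,v)=\big(d+d(d-1)v\big)^{k-1}
 \Big(d-1+v\big(\Gamma(x)-(k-1)d(d-1)\big)\Big),
\]
where the subtraction removes the links of length~0 in internal cells. The
deleted parts are determined by a first one ($t$ choices) and the sequence of
path lengths, and each set of $a$ parts arises $a$ times in this way. Hence
\[
 N_a=\frac t{2a}\cdot\frac{(a-1)!\,((k-1)a)!}{((k-1)!)^a}\;[x^{t-a}v^a]\,\Psi(x,v)^a.
\]
Substituting $x=\eta/A$ and $v=w/((k-1)d)$ turns $\eta\,\Psi(x,v)$ into
$(m/(k-1))^k$ times the function (\ref{ZK}). Thus
\[
 [x^{t-a}v^a]\,\Psi(x,v)^a
 =A^{t-a}\,\big((k-1)d\big)^a\Big(\frac m{k-1}\Big)^{ka}\,\PP\big(S_a=(t,a)\big).
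\]
Since $mt-sa\geq(1-c)mt$, Stirling's formula and (\ref{p}) give
\begin{align*}
 (a-1)!\,((k-1)a)!&=\big(1+O(1/a)\big)\,2\pi\sqrt{k-1}\,(k-1)^{(k-1)a}\,(a/e)^{ka},\\
 \frac{p(mt-sa)}{p(mt)}&=\big(1+O(1/t)\big)\,(k!)^a\Big(\frac e{mt}\Big)^{ka}
 \Big(1-\frac{ca}t\Big)^{k(t-ca)/c}.
\end{align*}
Multiplying, we find that $N_a\,p(mt-sa)/p(mt)$ equals
\[
 \big(1+O(1/a)\big)\,\pi\sqrt{k-1}\;\frac ta\,A^t\Big(\frac at\Big)^{ka}
 \Big(1-\frac{ca}t\Big)^{k(t-ca)/c}\,\PP\big(S_a=(t,a)\big).
\]
It remains to divide by the expression for $\E Y$ in Lemma~\ref{first}.
\end{proof}

For $\nu\geq1$, let
\[
 I(\nu)=\sup_{0<\eta<A}\big(\nu\ln\eta-\ln P(\eta)\big)
\]
be the large deviation rate function of $Z$. Chernoff's bound, applied to the
first coordinate of $S_a$ alone, gives
\begin{equation}\label{chernoff}
 \PP\big(S_a=(t,a)\big)\leq e^{-aI(t/a)}.
\end{equation}
So the whole maximisation comes down to comparing $I$ with $J$. The next lemma
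is proved in Appendix~\ref{s:max}.

\begin{lemma}\label{key}
There is a constant $\varepsilon>0$ such that
$I(\nu)-J(\nu)\geq\varepsilon(\nu-\nu^*)^2/\nu$ for all $\nu\geq1$.
\end{lemma}

For the main terms we use the local limit theorem
(see~\cite[Section~22]{BR}). Suppose that $S_a$ is a sum of $a$ independent
copies of a $\mathbb Z^2$-valued random vector with mean $\mu$ and finite
covariance matrix $\Sigma$, whose support includes the corners of a unit
square. Then, as $a\to\infty$, uniformly in $\mathbf x\in\mathbb Z^2$,
\begin{equation}\label{llt}
 a\,\PP(S_a=\mathbf x)=\frac1{2\pi\sqrt{\det\Sigma}}
 \exp\Big(-\frac{(\mathbf x-a\mu)^{T}\Sigma^{-1}(\mathbf x-a\mu)}{2a}\Big)+o(1).
\end{equation}
This applies to $(Z,K)$, whose support includes $\{2,3\}\times\{1,2\}$.

\begin{lemma}\label{second}
We have
$\displaystyle\ \frac{\E Y^2}{(\E Y)^2}\to\frac{1+c}{(1-b)\sqrt\Delta}$.
\end{lemma}

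\begin{proof}
The term $1/\E Y$ in (\ref{sum}) tends to~0 because $L>0$. Put $a^*=t/\nu^*$
and $z=(t-a\nu^*)/\sqrt{a^*}$, so that consecutive values of $z$ are
$h=\nu^*/\sqrt{a^*}$ apart. Since $\nu^*<2$, Lemma~\ref{key} gives
\begin{equation}\label{gauss}
 a\big(I(t/a)-J(t/a)\big)\geq\varepsilon z^2/2.
\end{equation}
By Lemma~\ref{terms} and (\ref{chernoff}), we have
$R_a=O(t^{3/2}e^{-\varepsilon z^2/2})$. So the terms with $|z|>\ln t$
contribute $o(1)$.

Suppose that $|z|\leq\ln t$. The supremum defining $I(t/a)$ is then attained at
some $\eta=1+o(1)$. Reweighting the law of $(Z,K)$ by $\eta^Z/P(\eta)$ gives a
law $\PP_\eta$ with
\[
 \PP\big(S_a=(t,a)\big)=e^{-aI(t/a)}\,\PP_\eta\big(S_a=(t,a)\big).
\]
Under $\PP_\eta$, each point of $\{2,3\}\times\{1,2\}$ has probability at least
some constant $\kappa>0$. The characteristic function $\phi$ of $(Z,K)$ under
$\PP_\eta$ therefore satisfies
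$|\phi(\tau_1,\tau_2)|^2\leq1-\kappa^2(2-\cos\tau_1-\cos\tau_2)$, and Fourier
inversion gives $\PP_\eta(S_a=(t,a))=O(1/a)$. Together with Lemma~\ref{terms}
and (\ref{gauss}), this shows that
\begin{equation}\label{dominate}
 R_a=O\big(h\,e^{-\varepsilon z^2/2}\big).
\end{equation}

Finally, let $z$ be bounded. We have $J(\nu^*)=J'(\nu^*)=0$ and
$J''(\nu^*)=k/\nu^*$, so $aJ(t/a)=kz^2/(2\nu^*)+o(1)$. With $\Sigma$ the
covariance matrix of $(Z,K)$, Lemma~\ref{terms} and (\ref{llt}) give
\[
 R_a\sim h\,\sqrt{\frac{(k-1)\nu^*}{2\pi k\det\Sigma}}\;e^{-\omega z^2/2},
 \qquad\text{where}\quad
 \omega=\frac{\Var K}{\det\Sigma}-\frac k{\nu^*},
\]
uniformly for such $z$. By (\ref{Zmoments}) and $(k-1)c=sb$,
\begin{equation}\label{curv}
 \nu^*-k\Var Z=(1-b)(1-kb).
\end{equation}
Using this and (\ref{Kmoments}), we obtain
\begin{align*}
 \omega\,\nu^*\det\Sigma&=(\nu^*-k\Var Z)\Var K+k\Cov(Z,K)^2\\
 &=\theta(1-b)\Delta=\frac{k-1}k\,(1-b)^2\Delta>0.
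\end{align*}
By (\ref{dominate}) and dominated convergence, the sum of the $R_a$ tends to
the corresponding Gaussian integral, which equals
\[
 \sqrt{\frac{(k-1)\nu^*}{k\,\omega\det\Sigma}}=\frac{\nu^*}{(1-b)\sqrt\Delta}. \qedhere
\]
\end{proof}

\section{Proof of the threshold result}\label{s:proof}

We first locate the zero of $L$, treating $r$ as a real variable and allowing
$s=2$. Both here and in the appendix we use the standard inequality
\begin{equation}\label{log}
 \ln(1+x)\leq\frac x{\sqrt{1+x}}\qquad(x\geq0).
\end{equation}

\begin{lemma}\label{rho}
Let $s\geq2$. There is a number $\rho(s)>2$ such that $L<0$ for
$s/k<r<\rho(s)$, $L=0$ at $r=\rho(s)$, and $L$ is positive and increasing for
$r>\rho(s)$. It has the values and bounds stated in Theorem~\ref{main}.
Furthermore, $\rho(4)>5$, and $\rho(s)\geq s$ for all $s\geq3$.
\end{lemma}

\begin{proof}
As a function of $m=kr-s>0$, we have $L=\ln(m+1)-(km/s)\ln(1+s/m)$ and
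\[
 m(m+1)^2(m+s)^2\,L''=-m^3+s(k-2)m^2+s(k-1)m+ks.
\]
The coefficients of this cubic change sign once, so $L'$ first increases and
then decreases. Since $L'\to-\infty$ as $m\to0$ and $L'\to0$ as $m\to\infty$,
it follows that $L'$ is first negative and then positive. Also $L\to0$ as
$m\to0$ and $L\to\infty$ as $m\to\infty$. So $L$ has a single zero $r=\rho(s)$,
with the stated behaviour on either side.

For $s=2$ we have $m=r-2$, and $L=\ln2-\frac12\ln3>0$ at $r=3$. For $s=3$ we
have $L=0$ at $r=3$. For $s=4$ we have
$L=\ln12-\frac{33}4\ln\frac{15}{11}<0$ at $r=5$, so $\rho(4)>5>\rho^-(4)$.

Put $T=ks/2$ and $\beta=(2T+1)^2e^{-k}$. Then $r=\rho^+(s)$ corresponds to
$A=e^k-T$, and $r=\rho^-(s)$ corresponds to $A=e^k-T-\beta$.

Let $k\geq4$ and $A=e^k-T-\beta$. Since $e^k>4T+5$, we have $\beta<T$ and
$m>2T$, and the latter gives $\rho^-(s)>s$. From $\ln(1+c)>c-c^2/2$ and
$\ln x\leq x-1$ we get
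\[
 L<\ln(Ae^{-k})+\frac Tm\leq\frac Tm-\frac{T+\beta}{e^k}
 =\frac{(T+\beta)(T+\beta+1)-(2T+1)^2}{m\,e^k}<0.
\]
Hence $\rho(s)>\rho^-(s)>s$.

Now let $k\geq3$ and $A=e^k-T$. Then $A>k/2+k^3/6\geq2k$ and
$T-3k/2\geq k/2$, so $A(A+T)>(A+3k/4)^2>(m+3s/4)^2$. Two applications of
(\ref{log}) give
\begin{align*}
 \ln A&=k-\ln(1+T/A)\geq k-\frac T{\sqrt{A(A+T)}},\\
 \frac kc\ln(1+c)&\leq\frac k{\sqrt{1+c}}=k-\frac{kc}{1+c+\sqrt{1+c}}
 \leq k-\frac T{m+3s/4}.
\end{align*}
Therefore $L>0$, that is, $\rho(s)<\rho^+(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The assertions about $\rho(s)$ are in Lemma~\ref{rho}. If $s=2$ then
$\cG(n,r,2)$ is a.a.s.\ Hamiltonian for each $r\geq3$, by~\cite{RW92,RW94},
while $\cG(n,2,2)$ is a single cycle with probability $O(n^{-1/2})$
(see~\cite{Wormald}).

Let $s\geq3$. By Lemma~\ref{poisson}, the probability that $\cF$ is simple
tends to $e^{-\lambda_1}>0$. So whatever holds a.a.s.\ for $\cF$ holds a.a.s.\
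for $\cG(n,r,s)$. If $r\leq\rho(s)$ then $L\leq0$, and Lemma~\ref{first} gives
$\PP(Y>0)\leq\E Y=O(n^{-1/2})$. If $r>\rho(s)$ then (A1)--(A3) hold with every
$\delta_j>-1$, by Section~\ref{s:prep}, and (A4) follows from
Lemmas~\ref{series} and~\ref{second}. By Theorem~\ref{ssc}, a.a.s.\ $Y>0$.
\end{proof}

The same calculations recover the limit law found in~\cite{AGIR}.

\begin{thm}\label{law}
Let $s\geq3$ and $r>\rho(s)$, and let $Y_{\cG}$ count the loose Hamilton cycles
in $\cG(n,r,s)$. Then
\[
 \frac{Y_{\cG}}{\E Y_{\cG}}\ \xrightarrow{\ d\ }\
 \prod_{j\geq2}(1+\delta_j)^{\xi_j}e^{-\lambda_j\delta_j},
\]
where $\lambda_j=A^j/(2j)$, the $\delta_j$ are given by \emph{(\ref{delta})},
and the $\xi_j$ are independent Poisson variables with means $\lambda_j$.
\end{thm}

\begin{proof}
By Lemma~\ref{poisson} and the joint convergence in Theorem~\ref{ssc}, the
limit of $Y_{\cG}/\E Y$ is obtained by setting $\xi_1=0$ in the limit of
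$Y/\E Y$. This is $e^{-\lambda_1\delta_1}$ times the stated product. By
(\ref{planted}) and Lemma~\ref{poisson},
\[
 \frac{\E Y_{\cG}}{\E Y}
 =\frac{\PP_H(\cF\text{ is simple})}{\PP(\cF\text{ is simple})}
 \to e^{\lambda_1-\lambda_1'}=e^{-\lambda_1\delta_1}. \qedhere
\]
\end{proof}

\appendix

\section{The global maximum}\label{s:max}

Here we prove Lemma~\ref{key}. Write $F=I-J$. The function $I$ is convex, lower
semicontinuous and finite on $[1,\infty)$, so $F$ is continuous there. For
$\nu>1$, the supremum defining $I(\nu)$ is attained at the unique
$\eta\in(0,A)$ with $\nu=\eta P'(\eta)/P(\eta)$. This $\eta$ increases with
$\nu$, it equals~1 at $\nu=\nu^*$, and $I'(\nu)=\ln\eta$. By (\ref{P}), writing
$y=(\eta-1)/m$, the equation for $\eta$ is
\begin{gather}
 \nu=1+g+u_1+u_2,\qquad\text{where}\label{nu}\\
 g=\frac{\eta}{m(1-y)},\qquad
 u_1=\frac{\eta}{m(1+y)},\qquad
 u_2=\frac{(k-1)\eta}{m(1+(k-1)y)}.\nonumber
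\end{gather}
Each of $g,u_1,u_2$ increases with $\eta$, and $u_1,u_2<1$. Since
$\eta=A/(1+1/g)$, the definitions of $J$ and $L$ give
\begin{equation}\label{Fprime}
 F'(\nu)=L-\ln\Big(1+\frac1g\Big)+\frac kc\ln\frac\nu{\nu-c}.
\end{equation}

We have $F(\nu^*)=F'(\nu^*)=0$, and $F''(\nu^*)=1/\Var Z-k/\nu^*>0$ by
(\ref{curv}) and (\ref{range}). Also $F'(\nu)\to L>0$ as $\nu\to\infty$. So the
ratio $\nu F(\nu)/(\nu-\nu^*)^2$ has positive limits at $\nu^*$ and at
$\infty$. By continuity, the lemma follows once we show that
\begin{equation}\label{goal}
 F'(\nu)\text{ has the sign of }\nu-\nu^*\text{ for all }\nu>1.
\end{equation}

We compare $Z-1$ with a negative binomial variable of the same mean. From
(\ref{nu}), we see that $u_1+u_2<kg$ when $y>0$ and $u_1+u_2>kg$ when $y<0$.
That is, $g-(\nu-1)/s$ has the sign of $\nu-\nu^*$. Replacing $g$ by
$(\nu-1)/s$ in (\ref{Fprime}) gives the function
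\[
 M(\nu)=L-\ln\frac{\nu+k}{\nu-1}+\frac kc\ln\frac\nu{\nu-c},
\]
and so $F'-M$ has the sign of $\nu-\nu^*$. In particular $M(\nu^*)=0$, and
(\ref{goal}) holds wherever $M$ has the sign of $\nu-\nu^*$. The derivative
\[
 M'(\nu)=\frac s{(\nu-1)(\nu+k)}-\frac k{\nu(\nu-c)}
\]
has the same sign as
\begin{equation}\label{quadratic}
 \nu+\frac{k^2}\nu-k(k-1)-sc.
\end{equation}
If $k=2$ then (\ref{quadratic}) is at least $2-3c>0$. So $M$ is strictly
increasing, and (\ref{goal}) follows. From now on let $k\geq3$, and note that
$\nu^*<k$. In both cases below we use
\begin{equation}\label{easy}
 \frac kc\ln\frac\nu{\nu-c}>\frac k\nu.
\end{equation}

\subsubsection*{Case 1: $\nu\leq k$}

The expression (\ref{quadratic}) is strictly decreasing on $(1,k]$, so on this
interval $M'$ can change sign only from positive to negative. As $M(\nu^*)=0$,
it is therefore enough to check that $M(k)>0$. By (\ref{easy}),
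\[
 M(k)>L+1-\ln\frac{2k}{k-1}.
\]
For $k\geq4$ the right side is positive, because $8/3<e$. For $k=3$ and
$r\geq7$ it is positive because, by Lemma~\ref{rho},
\[
 L\geq\ln18-\tfrac{51}4\ln\tfrac{21}{17}>0.19>\ln3-1.
\]
This leaves $k=3$ and $r=6$, where $M(3)=\ln5-\frac{21}2\ln\frac{57}{49}>0.02$.

\subsubsection*{Case 2: $\nu>k$}

We have $u_1+u_2<k-\frac74$. For $k\geq4$ this holds because $u_1,u_2<1$. For
$k=3$ we have $m\geq14$, and letting $\eta$ increase to $A$ gives
$u_1+u_2<(\frac12+\frac23)\frac Am\leq\frac54$. Hence (\ref{nu}) implies that
$g>\nu-k+\frac34>\frac34$. Now (\ref{log}) gives
\[
 \ln\Big(1+\frac1g\Big)\leq\frac1{\sqrt{g(g+1)}}<\frac1{g+\frac14}
 <\frac1{\nu-k+1}<\frac k\nu.
\]
By (\ref{Fprime}) and (\ref{easy}), it follows that $F'(\nu)>L>0$. This proves
(\ref{goal}), and with it Lemma~\ref{key}. \hfill$\square$

\end{document}
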